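# Canonical quantization of finite symplectic abelian groups of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Hadani quantized symplectic vector spaces over finite fields of odd order functorially. We determine the exact order of the obstruction to such a functor for every finite symmetric Heisenberg group. It is 1, 2, 4 or 8. For totally symmetric groups, it vanishes exactly when the partition describing the 2-part satisfies the difference condition of the second Rogers–Ramanujan identity. We also treat Kazhdan's question on canonical Hilbert spaces for all finite solvable groups.

## 1. Introduction

Let $\mathbb T$ be the unit circle. A *Heisenberg group* is a central extension
$$1\to\mathbb T\to H\to M\to1,$$
where $M$ is finite abelian and the commutator pairing $\omega$ is nondegenerate. All isomorphisms are the identity on $\mathbb T$. Up to isomorphism, $H$ has one irreducible unitary representation $V$ on which $\mathbb T$ acts tautologically.

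Inner automorphisms prevent $V$ from being functorial in $H$. One therefore fixes a *symmetric structure*, that is, an automorphism $\iota$ inducing $-1$ on $M$. In [GH1] it is $(v,z)\mapsto(-v,z)$.

The finite group $\Gamma=\operatorname{Aut}(H,\iota)$ acts projectively on $V$. Let $d=d(H,\iota)$ be the order of its class in $H^2(\Gamma,\mathbb T)$. A quantization functor exists if and only if $d=1$. More generally, the strong Stone–von Neumann theorem holds for $m$-th tensor powers if and only if $d\mid m$ (Proposition 2.1).

### Previous results

* Gurevich and Hadani [GH1, GH2] proved $d=1$ for vector spaces over $\mathbb F_q$ with $q$ odd.
* Kamgarpour and Thomas [KT] attached a canonical representation to each point of a coadjoint orbit of a $p$-group of nilpotency class less than $p$, for $p$ odd.
* Lysenko [Ly] constructed a canonical representation for every $M$ of odd order, and stated that the even-order case remains open.
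* Gurevich and Hadani [GH3] proved $d\mid4$ for vector spaces in characteristic two.
* Obstructions are known in some even cases. Funar and Pitsch [FP] treat $(\mathbb Z/k)^{2g}$ with $k$ even and $g$ large, and Polishchuk [Po] gives an example over a base scheme. Galindo [Ga] settled the different question of when $\operatorname{Aut}(H)\to Sp(M)$ splits.

### New results

Write the 2-primary part of $M$ as $\bigoplus_{i=1}^n(\mathbb Z/2^{k_i})^2$ with $k_i\ge1$. We call the $k_i$ the *parts*. The formula $\iota(x)=\varepsilon(\bar x)x$, for $x$ lying over $M[2]$, defines a character $\varepsilon:M[2]\to\{\pm1\}$. Every character occurs, and we call $(H,\iota)$ *totally symmetric* if $\varepsilon=1$.

If $\varepsilon\ne1$, its *height* $h$ is the largest $k$ such that $\varepsilon$ is nontrivial on $M[2]\cap2^{k-1}M$. We then call one part equal to $h$ *special* and all the others *ordinary*. If $\varepsilon=1$, all parts are ordinary. Let $n_k$ be the number of ordinary parts equal to $k$.

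**Theorem 1.** Let $(H,\iota)$ be any symmetric Heisenberg group.

**(a)** Suppose $\varepsilon=1$.

* $d=1$ if and only if all parts are at least 2 and any two parts differ by at least 2.
* $d=4$ if and only if there is $k\ge1$ with $n_1,\dots,n_{k-1}\ge1$ and $n_k\ge2$.
* Otherwise $d=2$.

**(b)** Suppose $\varepsilon\ne1$. Then $d\in\{2,4,8\}$. We have $d=2$ if and only if $h=1$, $n_1=n_2=0$ and $n_3\le1$. We have $d\le4$ if and only if one of the following holds:

1. $h=1$ and $n_2\le1$;
2. $h=2$, $n_1n_2=0$, $n_2\le1$, $n_3=0$ and $n_4\le1$;
3. $h=3$, $n_1\le1$, $n_2=n_3=n_4=n_5=0$ and $n_6\le1$.

This gives the exact domain of the quantization functor. For example, with $\varepsilon=1$, the group $(\mathbb Z/4)^2\oplus(\mathbb Z/16)^2$ can be quantized, while $(\mathbb Z/4)^2\oplus(\mathbb Z/8)^2$ cannot. By the second Rogers–Ramanujan identity, the number of quantizable classes with $|M|=4^l$ equals the number of partitions of $l$ into parts congruent to $\pm2$ modulo 5.

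The fourth-power theorem of [GH3] extends to every $M$ when $\varepsilon=1$. It fails for general symmetric structures.

Kazhdan's question, quoted in [GH1], concerns general unipotent groups. The orbit method is not available for all of them, so we replace the coadjoint orbit by an intrinsic finite set.

**Theorem 2.** To each finite solvable group $G$ and irreducible character $\chi$ one can attach, functorially under isomorphisms, a set $X(G,\chi)$ with the following properties.

1. Inner automorphisms act transitively on $X(G,\chi)$, and its cardinality divides $\chi(1)^2$.
2. Put $m=\gcd(4,\chi(1))$. There is a functor attaching to each triple $(G,\chi,x)$, with $x\in X(G,\chi)$, a Hilbert space with a natural action of $G^m$ of character $\chi^{\boxtimes m}$.
3. If $p$ is odd and $G$ is a $p$-group of class less than $p$, then $X(G,\chi)$ is naturally a quotient of the coadjoint orbit of $\chi$.

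The number 4 cannot be lowered for any functorial choice of transitive sets.

Thus canonical Hilbert spaces exist for all unipotent groups in odd characteristic, without the class restriction of [KT].

**Scope and sources of ideas.** We use the centre $\mathbb T$, so that every symplectic automorphism lifts. For extensions by a smaller group of roots of unity, as in [Ly], our upper bounds remain valid but need not be exact. We do not generalize the perverse sheaf of [GH1].

Eighth roots of unity are classical in this subject [We]; the point of Theorem 1 is the exact value of $d$. Its proof adapts Steinberg's commutator relations and the Moy–Prasad filtration. The recursion in Theorem 2 is Clifford theory in the style of Isaacs [Is] and Boyarchenko–Drinfeld [BD].

## 2. Reduction to characters

Write $\mathbf e(z)=e^{2\pi\sqrt{-1}z}$ and $[x,y]=xyx^{-1}y^{-1}$. Let $\widetilde\Gamma\subset U(V)$ be the preimage of $\Gamma$. A *character of weight $m$* is a homomorphism $\theta:\widetilde\Gamma\to\mathbb R/\mathbb Z$ with $\theta(\mathbf e(z))=mz$.

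An *enhanced Lagrangian* is a subgroup $\Lambda\subset H$ mapping isomorphically onto a Lagrangian subgroup of $M$. It gives an induced model $\mathcal H_\Lambda$ of $V$, and $\Gamma$ acts on the family of these models.

**Proposition 2.1.** For $m\ge1$ the following are equivalent.

1. $d\mid m$.
2. $\widetilde\Gamma$ has a character of weight $m$.
3. There is a functor attaching to each $(H',\iota')\cong(H,\iota)$ a Hilbert space with a natural irreducible action of $H'^m$, tautological on each copy of $\mathbb T$.
4. There is a finite $\Gamma$-set of "oriented Lagrangians" mapping onto the enhanced Lagrangians, with an equivariant system of unitary $H^m$-intertwiners $F_{\Lambda_2^\circ,\Lambda_1^\circ}:\mathcal H_{\Lambda_1}^{\otimes m}\to\mathcal H_{\Lambda_2}^{\otimes m}$ satisfying $F_{\Lambda_3^\circ,\Lambda_2^\circ}F_{\Lambda_2^\circ,\Lambda_1^\circ}=F_{\Lambda_3^\circ,\Lambda_1^\circ}$.

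*Proof.* Both (1) and (2) say that the pushout of $\widetilde\Gamma$ along $z\mapsto z^m$ splits.

By Schur's lemma, the unitary actions of $\Gamma$ on $V^{\otimes m}$ compatible with $H^m$ are exactly the maps $g\mapsto\mathbf e(-\theta(g))g^{\otimes m}$ with $\theta$ of weight $m$. Such an action gives the functor
$$(H',\iota')\longmapsto\operatorname{Iso}\big((H,\iota),(H',\iota')\big)\times^\Gamma V^{\otimes m},$$
and a functor gives such an action.

Given the action, choose a unitary intertwiner $o:\mathcal H_\Lambda^{\otimes m}\to V^{\otimes m}$ for each $\Lambda$. Take the $\Gamma$-translates of the pairs $(\Lambda,o)$ as oriented Lagrangians, and put $F=o_2^{-1}o_1$. Conversely, given (4), $\Gamma$ acts on the space of horizontal sections, as in [GH1]. ∎

**Lemma 2.2.** Symmetric structures with the same $\varepsilon$ are conjugate under inner automorphisms, and there is an exact sequence
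$$1\to M[2]\to\Gamma\to Sp(M)_\varepsilon\to1 .$$
If $M$ is a 2-group, the parts and (when $\varepsilon\neq1$) the height determine $(H,\iota)$. The 2-part of $|Sp(M)_\varepsilon|$ is then $2^\nu$, where
$$\nu=\sum_i(3k_i-2)+\sum_{i<j}\big(4\min(k_i,k_j)-2[k_i=k_j]\big)-2\,\#\{i:k_i<h\}.\tag{1}$$
The last term is omitted if $\varepsilon=1$.

*Proof.* Since $\mathbb T$ is divisible, $\omega$ determines $H$ and symplectic isomorphisms lift. Automorphisms trivial on $M$ are inner. So the symmetric structures are the $\operatorname{Ad}(v)\iota$, with characters $\varepsilon\cdot\omega(v,\cdot)$. Conjugating $\iota$ by $\operatorname{Ad}(v)$ gives $\operatorname{Ad}(2v)\iota$. Since $M[2]^\perp=2M$, the first sentence follows.

Let $M$ be a 2-group with a symplectic basis. A character $\varepsilon\ne1$ equals $\omega(v,\cdot)$ for a sum $v$ of distinct basis vectors. This $v$ has order $2^h$, and it pairs with a basis vector of that order to a primitive $2^h$-th root of unity. Hence $v$ belongs to a symplectic basis. So the characters of height $h$ form one orbit, of size $(4^{n_h+1}-1)\,4^{\#\{i:k_i<h\}}$.

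Finally, let $N$ be the exponent of $M$, and let the largest part occur $g$ times. There are $|M|^2(1-4^{-g})/N$ pairs with $\omega(v,w)=\mathbf e(1/N)$. They form one orbit, whose stabilizer is the symplectic group of the remaining parts. Induction gives (1). ∎

If $|M|$ is odd, $\iota$ is implemented by a parity operator of trace 1. Each $g\in\widetilde\Gamma$ therefore preserves its eigenspaces $V_\pm$, and $\det(g|V_+)/\det(g|V_-)$ has weight 1. This standard argument gives $d=1$.

In general $\widetilde\Gamma$ is the central product of the groups attached to the odd part and the 2-part. **In §§3–5 we may therefore assume that $M$ is a 2-group.**

## 3. Elementary operators

Put $N_i=2^{k_i}$. If $\varepsilon\ne1$, let the special part have index 1. Take $V=\bigotimes_iL^2(X_i)$, where $X_i=\mathbb Z/N_i$ for ordinary $i$, and $X_1=(\frac12+\mathbb Z)/N_1\mathbb Z$ for the special index.

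We use *labels* $a\in\{\pm1,\dots,\pm n\}$. When $\varepsilon\ne1$, we write $*$ for the label $+1$. Put
$$k_a=k_{|a|},\qquad N_a=2^{k_a},\qquad N_{ab}=\min(N_a,N_b),\qquad r=r_{ab}=2^{|k_a-k_b|}.$$

Let $y_i$ be the position variable on $X_i$. Let $y_{-i}$ be the momentum variable, equal to $\xi\in\mathbb Z/N_i$ on the line spanned by $\mathbf e(\xi x_i/N_i)$. Set
$$W_a=\mathbf e(y_a/N_a),\qquad Z_a=\mathbf e(y_a/2).$$
Conjugation by $W_a$ replaces $y_{-a}$ by $y_{-a}-\operatorname{sgn}a$.

The $W_a$ and $\mathbb T$ generate $H$. The parity operator gives the symmetric structure $W_a\mapsto W_a^{-1}$. We have $Z_*^2=-1$, and $Z_a^2=1$ for $a\ne*$. By Lemma 2.2, this is a model of $(H,\iota)$. The preimage of $M[2]$ is $E=\langle\mathbb T,Z_a\rangle$. The $Z_a$ commute, except that $Z_i$ and $Z_{-i}$ anticommute when $k_i=1$.

For $t\in\mathbb Z_2$, $\delta\in\mathbb Z_2^\times$ and $|a|\ne|b|$, define the *elementary operators*
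$$L_a(t)=\mathbf e\Big(\frac{ty_a^2}{2N_a}\Big),\qquad C_{ab}(t)=\mathbf e\Big(\frac{ty_ay_b}{N_{ab}}\Big),\qquad (D_i(\delta)f)(x_i)=f(\delta x_i),$$
and put $D_{-i}(\delta)=D_i(\delta^{-1})$. To make these well defined we always impose the following restriction:

> The parameter $t$ is even in $L_*(t)$, and also in $C_{*b}(t)$ when $k_b\le h$.

These operators normalize $H$ and commute with parity, so they lie in $\widetilde\Gamma$.

**Lemma 3.1.** Let $|a|,|b|,|c|$ be distinct. The following relations hold. The signs $\pm$ will not matter.

**(R1)** $[C_{ab}(t),C_{-a,c}(t')]=C_{bc}(\pm\rho tt')$, where
$$\log_2\rho=\tfrac12\big(|k_a-k_b|+|k_a-k_c|-|k_b-k_c|\big)$$
is the distance from $k_a$ to the closed interval between $k_b$ and $k_c$.

**(R2)** $[C_{ab}(t),C_{-a,b}(t')]=L_b(\pm2rtt')$.

**(R3)** $[C_{ab}(t),L_{-a}(t')]=C_{-a,b}(\pm tt')\,L_b(rt^2t')$.

**(R4)** If $rtt'$ is even then, with $\delta=1\pm rtt'$,
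$$C_{ab}(t)C_{-a,-b}(t')=C_{-a,-b}(t'/\delta)\,\big(D_a(\delta)D_b(\delta)\big)^{\pm1}\,C_{ab}(t/\delta).$$

**(R5)** $[D_a(\delta),L_a(t)]=L_a((\delta^2-1)t)$ and $[D_a(\delta),C_{ab}(t)]=C_{ab}((\delta-1)t)$.

**(R6)** If $t\ge2$ and $t'\ge1$ are powers of 2, and $\delta=1-tt'$, then
$$L_{-i}(t')L_i(t)=\mathbf e(\kappa)\,L_i(t/\delta)\,D_i(\delta)^{-1}L_{-i}(t'/\delta).$$
Here $\kappa=\frac14,\ \frac{k_i}2,\ \frac{k_i-1}2$ for $(t,t')=(2,1),(2,2),(4,1)$ respectively, and $\kappa=0$ otherwise.

**(R7)** $[Z_{-a},L_a(t)]=\mathbf e(tN_a/8)Z_a^{\pm t}$, $\ [Z_{-a},C_{ab}(t)]=Z_b^{\pm tN_a/N_{ab}}$, and $[D_a(\delta),Z_a]=Z_a^{\delta-1}$.

**(R8)** For $a,b\ne*$,
$$L_a(N_a)=Z_a,\quad C_{ab}(N_{ab})=1,\quad L_*(N_1)=\mathbf e(1/8),\quad C_{*b}(N_{*b})=Z_b.$$
If $\delta\equiv1\pmod{N_i}$, then $D_i(\delta)=1$ for ordinary $i$, and $D_1(\delta)=Z_{-1}^{(\delta-1)/N_1}$ for the special index.

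Pairs of families not appearing in (R1)–(R7) commute, apart from the anticommuting $Z$'s noted above.

*Proof.* We have $C_{ab}(t)=W_a^{ty_bN_a/N_{ab}}$, with an integral exponent. Conjugation by it therefore shifts $y_{-a}$ by $\pm ty_bN_a/N_{ab}$. Similarly $Z_{-a}$ shifts $y_a$ by $\pm N_a/2$, and $D_a(\delta)$ multiplies $y_a$ by $\delta$. Substitution gives (R1)–(R3), (R5) and (R7). Direct evaluation gives (R8).

For (R4), diagonalize $y_{-a}$ and $y_b$, using delta functions or characters as bases. After exchanging $a$ and $b$ if necessary, a special factor is in its position basis. All the operators in (R4) then permute the basis through linear maps of $(y_{-a},y_b)$. The relation becomes
$$\begin{pmatrix}1&p\\0&1\end{pmatrix}\begin{pmatrix}1&0\\q&1\end{pmatrix}=\begin{pmatrix}1&0\\q/\delta&1\end{pmatrix}\begin{pmatrix}\delta&0\\0&\delta^{-1}\end{pmatrix}\begin{pmatrix}1&p/\delta\\0&1\end{pmatrix},\qquad\delta=1+pq,$$
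with $pq=\pm rtt'$.

For (R6), consider the operators $\mathbf e(pq/2N_i)W_i^pW_{-i}^q$ with $(p,q)\in\mathbb Z_2^2$. Conjugation by $L_i(t)$, $L_{-i}(t')$ and $D_i(\delta)$ acts on $(p,q)$ by
$$\begin{pmatrix}1&-t\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\t'&1\end{pmatrix},\qquad\begin{pmatrix}\delta&0\\0&\delta^{-1}\end{pmatrix}.$$
Matrix multiplication and Schur's lemma give (R6) up to a scalar.

To find the scalar, take $j$ large and embed $L^2(X_i)$ in $L^2(\mathbb Z/4^jN_i)$ by $\hat f(z)=f(z/2^j)$, extended by zero. This intertwines $L_i$ and $D_i$. It also intertwines $L_{-i}$, since it sends momentum $\xi$ to a combination of momenta $2^j\xi'$ with $\xi'\equiv\xi\pmod{N_i}$.

In the larger space, apply both sides to the constant function and sum the values. The operators $L_{-i}$ preserve constants and sums. Hence $\mathbf e(\kappa)=S_l(1)/S_l(\delta^{-1})$, where $l=k_i+2j+1-\log_2t$ and
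$$S_l(\alpha)=\sum_{z\bmod2^l}\mathbf e(\alpha z^2/2^l)=2^{l/2}\big(1+\mathbf e(\alpha/4)\big)\Big(\frac2\alpha\Big)^l.$$
This is the classical Gauss sum evaluation for odd $\alpha$ and $l\ge2$. It gives the stated values of $\kappa$. ∎

## 4. Lower bounds

Let $\theta$ have weight $m$. Put
$$\ell_a=\theta\circ L_a,\qquad q_{ab}=\theta\circ C_{ab},\qquad s_i=\ell_i(2),\qquad u_i=\ell_{-i}(1).$$
All equations between these quantities are in $\mathbb R/\mathbb Z$.

**Lemma 4.1.**

**(N1)** For every $i$,
$$8s_i=8u_i=0,\qquad4(s_i+u_i)=m/2,\qquad N_i(u_i+m/8)=0.$$
For ordinary $i$ we have $s_i=2u_i$, and hence $4u_i=m/2$. For the special index, $2^{h-1}s_1=m/8$. If $\varepsilon\ne1$ or some part equals 1, then $m$ is even.

**(N2)** For distinct ordinary $i,j$, we have $ru_i=ru_j$ and $2ru_i=0$.

Now suppose $\varepsilon\ne1$. Let $j$ be ordinary and $r=r_{1j}$.

**(N3)** If $k_j\le h$, then $2ru_1=0$ and $2rs_1=2ru_j$.

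**(N4)** If $k_j>h$, then $ru_1=ru_j$ and $rs_1=0$.

**(N5)** If $n_{k_j}\ge2$, then $ru_1=0$. If also $k_j>h$, then $(r/2)s_1=0$.

*Proof.* The displayed equations in (N1) come from (R5) with $\delta=3$, from twice (R6) for $(2,1)$, and from (R7). On an ordinary factor, the Fourier transform lies in $\widetilde\Gamma$ and conjugates $L_i$ to $L_{-i}$. The special equation is (R8). The parity statement follows from $[D_1(-1),Z_*]=-1$, and from $[Z_i,Z_{-i}]=-1$ when $k_i=1$.

By (R5), $2q_{ab}=0$. So (R3) reads
$$q_{-a,b}(tt')=\ell_b(rt^2t').\tag{2}$$
In particular,
$$q_{ab}(t)=\ell_b(rt^2)\quad\text{whenever $|a|$ is ordinary}.\tag{3}$$
Applying (3) in both orders gives (N2).

When $\varepsilon\neq1$, equation (3) also gives
$$q_{j,-1}(1)=ru_1,\qquad q_{j*}(2)=2rs_1\ \ (k_j\le h),\qquad q_{j*}(1)=(r/2)s_1\ \ (k_j>h).$$
These values are killed by 2. Comparing them with (2) for $(a,b,t,t')=(-1,j,1,2)$ and $(*,j,1,1)$ gives (N3) and (N4).

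For (N5), use (R1) with $b=\pm1$, $c=j$, and $a$ another ordinary index with $k_a=k_j$. Then $\rho=1$. ∎

We now prove that the conditions of Theorem 1 are necessary.

**Suppose $\varepsilon=1$.** If $m=1$, no part equals 1 and $4u_i=1/2$. So (N2) forces $r\ge4$ for every pair.

If $m=2$, a part equal to 1 has $2u_i=1/2$. By (N2), this equation passes to any part at distance at most 1. A repeated part has $2u_i=0$. Hence there is no $k$ with $n_1,\dots,n_{k-1}\ge1$ and $n_k\ge2$.

**Suppose $\varepsilon\ne1$ and $m\in\{2,4\}$.** By (N1), $s_1$ has order $2^\sigma=2^{h+2}/m$ with $\sigma\le3$, and $4u_1=4s_1$. By (N4) and (N5),
$$n_k=0\quad(h<k<h+\sigma),\qquad n_{h+\sigma}\le1.\tag{4}$$

* If $m=2$ and $h=2$, then $4u_1=4s_1\ne0$. This contradicts $N_1(u_1+m/8)=0$.
* If $m=2$ and $h=1$, then (4) gives $n_2=0$ and $n_3\le1$. Also $2u_1=1/2$, so $n_1=0$ by (N3).
* If $m=4$ and $h=1$, then (4) gives $n_2\le1$.
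* If $m=4$ and $h=2$, then (4) gives $n_3=0$ and $n_4\le1$. An ordinary part equal to 2 has $2u_j=1/2$ by (N3), whereas a part equal to 1 has $2u_j=0$ by (N1). So (N2) gives $n_2\le1$ and $n_1n_2=0$.
* If $m=4$ and $h=3$, then (4) gives $n_4=n_5=0$ and $n_6\le1$. Since $u_1$ has order 8, (N3) gives $n_2=n_3=0$, and (N5) gives $n_1\le1$.

## 5. Upper bounds

### 5.1 The relations detect the whole obstruction

A *formal character of weight $m$* consists of a weight-$m$ character of $E$ and continuous characters $\ell_a$, $q_{ab}=q_{ba}$, $\lambda_i$ of the parameter groups of $L_a$, $C_{ab}$, $D_i$. We require the two sides of each of (R1)–(R8) to receive equal values.

**Proposition 5.1.** If a formal character of weight $m$ exists, then $d\mid m$.

*Proof.* Choose $-\frac14<\eta_1<\dots<\eta_n<0$ and put $\eta_{-i}=-\eta_i$. With $\operatorname{val}$ the 2-adic valuation, define the *depths*
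$$\operatorname{dp}L_a(t)=\operatorname{val}t+2\eta_a,\qquad\operatorname{dp}D_a(\delta)=\operatorname{val}(\delta-1),$$
$$\operatorname{dp}C_{ab}(t)=\operatorname{val}t+\tfrac12|k_a-k_b|+\eta_a+\eta_b.$$
Consider those of the operators
$$L_a(2^j)\ \ (0\le j<k_a),\qquad C_{ab}(2^j)\ \ (0\le j<\min(k_a,k_b)),\qquad D_i(1+2^j)\ \ (1\le j<k_i)$$
which are defined and have positive depth, taking $\{a,b\}$ unordered.

Each index contributes $3k_i-2$ operators. Each pair of indices contributes $4\min(k_i,k_j)$, except that two are lost when the parts are equal, or when one is special and the other is smaller. The total is $\nu$, by (1). List them as $\tau_1,\dots,\tau_\nu$ in order of nondecreasing depth, and put
$$P_l=\langle E,\tau_l,\dots,\tau_\nu\rangle,\qquad P_{\nu+1}=E.$$

*Step 1: $\tau_l\notin P_{l+1}$.* For arbitrary labels $a,b$, let $\phi_{ab}\in\operatorname{End}M$ send $\bar W_{-a}$ to $(N_b/N_{ab})\bar W_b$ and kill the other basis vectors. Then
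$$\operatorname{End}M=\bigoplus_{a,b}(\mathbb Z/N_{ab})\phi_{ab}.$$
Let $F_\alpha$ be spanned by the $2^j\phi_{ab}$ with $j+\frac12|k_a-k_b|+\eta_a+\eta_b\ge\alpha$. We have $\phi_{-a,c}\phi_{ba}=\rho\,\phi_{bc}$, with $\rho$ as in (R1), and the other products vanish. Hence $F_\alpha F_\beta\subset F_{\alpha+\beta}$. For $\alpha>0$, the map $g\mapsto g-1$ is therefore a homomorphism $1+F_\alpha\to F_\alpha/F_{>\alpha}$.

The operators $L_a(t)$, $C_{ab}(t)$ and $D_i(\delta)$ act on $M$ as
$$1\pm t\phi_{aa},\qquad1\pm t\phi_{ab}\pm t\phi_{ba},\qquad1+(\delta-1)\phi_{-i,i}+(\delta^{-1}-1)\phi_{i,-i}.$$
So the listed operators of depth $\alpha$ have nonzero images in $F_\alpha/F_{>\alpha}$, occupying disjoint matrix positions. Deeper operators and $E$ have zero image. This proves Step 1.

*Step 2: extending the character.* Suppose, by downward induction, that $P_{l+1}$ has a character $\theta$ taking the prescribed values on $E$ and on $\tau_{l+1},\dots,\tau_\nu$. Write $\tau=\tau_l$.

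Every elementary operator deeper than $\tau$ lies in $P_{l+1}$, and $\theta$ takes its prescribed value there. Indeed, expanding its parameter writes it as a product of later operators from the same family and an element covered by (R8). In particular this applies to $\tau^2$.

Let $\tau'$ be a later operator that does not commute with $\tau$. One of (R1)–(R6) expresses a commutator of $\tau^{\pm1}$ and $\tau'^{\pm1}$ as a scalar times elementary operators of depth at least $\operatorname{dp}\tau+\operatorname{dp}\tau'$. For (R1)–(R3) and (R5), this is immediate from the formulas for depth. For (R4) and (R6), rewrite a relation $X(t)Y(t')=zY(t'/\delta)DX(t/\delta)$ as
$$[Y(t')^{-1},X(t)]=z\,Y\big(t'(\delta^{-1}-1)\big)\,D\,X\big(t(\delta^{-1}-1)\big).$$
Here $\operatorname{val}(\delta-1)$ is the sum of the two depths. This sum is positive, so the hypothesis of (R4) holds.

The commutator thus lies in $P_{l+1}$, and its value is zero by the definition of a formal character. By (R7), the same holds for commutators with $E$. Since $\tau^2\in P_{l+1}$, it follows that $\tau$ normalizes $P_{l+1}$ and fixes $\theta$. Step 1 now gives $[P_l:P_{l+1}]=2$. As $\theta(\tau^2)$ is twice the prescribed value of $\tau$, the character extends to $P_l$ as required.

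*Step 3: transfer.* We have $[P_1:E]=2^\nu$, so $P_1$ has odd index in $\widetilde\Gamma$ by Lemma 2.2. Composing $\theta$ with the transfer gives a character of $\widetilde\Gamma$ whose weight is an odd multiple of $m$. The determinant has weight $\dim V$, a power of 2. Hence $d\mid m$. ∎

### 5.2 The formal characters

In the table, $j$ is an ordinary index. We put $s_i=2u_i$ for ordinary $i$, and all other unlisted $s_i,u_i$ are zero.

| Row | $m$ | Hypothesis | Nonzero values | Nonzero $q_{ab}$ |
|---|---|---|---|---|
| I | 1 | $\varepsilon=1$, condition for $d=1$ | all $u_i=\frac18$ | pairs with $r=4$ |
| II | 2 | $\varepsilon=1$, $n_1=\dots=n_l=1$, $n_{l+1}=0$ for some $l\ge0$ | $u_i=\frac14$ for $k_i\le l$ | consecutive parts $\le l$ |
| III | 4 if $\varepsilon=1$, else 8 | none | none | none |
| IV | 2 | $\varepsilon\ne1$, condition for $d=2$ | $s_1=u_1=\frac14$ | $q_{*,\pm j}$, $k_j=3$ |
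| V | 4 | (b)(1) | $s_1=\frac12$ | $q_{*,\pm j}$, $k_j=2$ |
| VI | 4 | (b)(2) | $s_1=\frac14$; $u_j=\frac14$ for $k_j=2$ | $q_{*,\pm j}$, $k_j\in\{2,4\}$ |
| VII | 4 | (b)(3) | $s_1=u_1=\frac18$ | $q_{*,\pm j}$, $k_j=6$; $q_{-1,\pm j}$, $k_j=1$ |

Substitution shows that every row satisfies (N1)–(N4) and $2N_iu_i=0$. When $\varepsilon\ne1$ we also have $4u_j=0$. Define the following data.

* Put $\ell_a(t)=tu_{|a|}$ for $a\ne*$, and $\ell_*(t)=(t/2)s_1$.
* Define $q_{ab}$ by (3). By (N2)–(N4), it is a well-defined homomorphism into $\{0,\frac12\}$. The last column lists the nonzero ones.
* Let $\lambda_i$ be the quadratic character of $\mathbb Z_2^\times$ with
$$\lambda_i(-1)=2(s_i+u_i)-m/4,\qquad\lambda_i(5)=4s_i+mk_i/2.$$
* Put $\theta(Z_a)=N_au_{|a|}$ for $a\ne*$, and $\theta(Z_*)=0$. By the parity statement in (N1), this defines a weight-$m$ character of $E$.

We check each relation.

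**(R1).** We need $q_{bc}(\rho tt')=0$ for the nonzero $q_{bc}$. In rows I and II, and for $q_{-1,\pm j}$ in row VII, no third part lies in the closed interval between $k_b$ and $k_c$. So $\rho$ is even.

For $q_{*,\pm j}$ with $k_j>h$, no third part lies in $(h,k_j]$. A third part at most $h$ forces the parameter involving $*$ to be even, and a third part above $k_j$ makes $\rho$ even.

In the remaining case, $k_j=h=2$ in row VI. Every third part is then at least 4, so $4\mid\rho$.

**(R2), (R3).** If $|a|$ is ordinary, both follow from (3) and $2q_{ab}=0$. Otherwise $b=\pm j$. Relation (R2) holds because $rtt'$ is even and $4u_j=0$. Relation (R3) requires $q_{-a,b}(tt')=rt^2t'u_j$. For $a=-1$ and $k_j\le h$, this follows from (N3). For $a=*$ and $k_j>h$, it follows from (N4). In the other two cases, the restriction on parameters makes both sides zero.

**(R4).** Since $2q_{ab}=0$, we need only $\lambda_{|a|}(\delta)=\lambda_{|b|}(\delta)$. In rows III–V all the $\lambda_i$ coincide. In rows I and VII, $\lambda_{|a|}\ne\lambda_{|b|}$ forces $8\mid rtt'$. In rows II and VI it forces $4\mid rtt'$, and there every $\lambda_i(5)$ is zero.

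**(R5).** Use $8\mid\delta^2-1$ and $2q_{ab}=0$.

**(R6).** The cases $(2,1)$ and $(2,2)$ are the definition of $\lambda_i$. The case $(4,1)$ requires $\lambda_i(5)=4u_i+m(k_i-1)/2$, which follows from (N1). In all other cases $\delta\equiv1\pmod8$ and $\kappa=0$.

**(R7).** The first relation follows from (N1) if $a\ne*$. If $a=*$, it holds because $m$, $t$ and $N_1$ are even. For the second, the table shows that $\theta(Z_b)\ne0$ only when $k_b$ is strictly smaller than every other part, and then $N_a/N_{ab}$ is even. The third holds because $\delta-1$ is even.

**(R8).** The relations for $L$ hold by definition and (N1). In the relations for $C$, both sides receive zero. The same is true for $D$, except when $i=1$ in row IV. There both sides receive $(\delta-1)/4$.

Every row thus gives a formal character. Proposition 5.1 and §4 prove **Theorem 1**. ∎

When $d=1$, the functor has a distinguished normalization.

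**Corollary 5.2.** If $M$ is a 2-group with $n$ parts and $d=1$, there are exactly $4^n$ characters of weight one. Exactly one of them has $u_i=1/8$ for all $i$.

*Proof.* The count in Lemma 2.2 shows that the odd part of $|\Gamma|$ is $3^n$. The images of the $L_{\pm i}(1)$ generate $\prod_iSL_2(\mathbb Z/N_i)$, so these operators and $P_1$ generate $\widetilde\Gamma$. By (3), (R6) and (R8), the $u_i$ determine $\theta$. They satisfy $4u_i=1/2$, leaving at most $4^n$ possibilities.

Since $r\ge4$ for all pairs, taking the $i$-th diagonal block modulo 4 is a homomorphism $\Gamma\to SL_2(\mathbb Z/4)$. The target has a character of order 4 on the elementary matrices. Twisting by these characters realizes every possibility. ∎

This normalization does not depend on the coordinates, because two choices differ by an element of $\Gamma$.

## 6. Proof of Theorem 2

Let $K\subset PU(V)$ be a finite solvable irreducible subgroup, where $V$ is now any finite-dimensional Hilbert space. We construct a transitive $K$-set $X(V,K)$, naturally under projective unitary isomorphisms, such that:

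* $|X(V,K)|$ divides $(\dim V)^2$;
* the stabilizer of any point in the normalizer of $K$ in $U(V)$ has a character of weight 4.

We use induction on $\dim V$. In dimension one, take a point. Otherwise let $A\ne1$ be the centre of the Fitting subgroup of $K$. Commutators of lifts define an alternating pairing on $A$. Let $R$ be its radical.

*Case 1: $R\ne1$.* The preimage of $R$ is abelian and nonscalar. By Clifford theory, $K$ permutes its eigenspaces $V_y$ transitively, and the stabilizer of $V_y$ has irreducible image $K_y\subset PU(V_y)$. Put
$$X(V,K)=\coprod_yX(V_y,K_y).$$
Transitivity and the divisibility follow by induction. An operator fixing a point of $X(V_y,K_y)$ preserves $V_y$, so the required character is obtained by restriction to $V_y$.

*Case 2: $R=1$.* The preimage of $A$ is a Heisenberg group, so $V=V_A\otimes W$ with $\dim W<\dim V$. Every operator normalizing $K$ has the form $g'\otimes g''$. The image $K'$ of $K$ in $PU(W)$ is irreducible.

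Let $Y$ be the set of symmetric structures with $\varepsilon=1$ on this Heisenberg group, and put
$$X(V,K)=Y\times X(W,K').$$
By Lemma 2.2, $A$ acts transitively on $Y$. It acts trivially on the second factor. So $K$ is transitive, and $|Y|$ divides $|A|=(\dim V_A)^2$.

Theorem 1(a) and induction give characters $\theta'$ and $\theta''$ of weight 4 on the two stabilizers. Because the weights agree, $\theta'(g')+\theta''(g'')$ is a well-defined character of weight 4. This completes the construction.

**Properties 1 and 2.** Let $V$ afford $\chi$, let $K$ be the projective image of $G$, and put $X(G,\chi)=X(V,K)$. By Schur's lemma this is independent of the choice of $V$. Combining the character of weight 4 with the determinant gives weight $m=\gcd(4,\chi(1))$. So $\operatorname{Aut}(G,\chi,x)$ acts on $V^{\otimes m}$ compatibly with $G^m$. The functor is obtained as in Proposition 2.1.

**Property 3.** In this range the orbit method [BD] attaches an irreducible representation $\pi_f$ to each character $f$ of the additive group of $\log G$. Kirillov's character formula implies that the restriction of $\pi_f$ to a subgroup $S$ contains $\pi_{f|\log S}$. We use this to select a point of $X(G,\chi)$ from $f$.

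In Case 1, take $S$ to be the preimage of $R$ in $G$. Then $\pi_{f|\log S}$ is one-dimensional and selects an eigenspace $V_y$. For its stabilizer $G_y$, a copy of $\pi_{f|\log G_y}$ in $V$ meets $V_y$, and so equals $V_y$. We continue by induction.

In Case 2, $A=Z(K)$. The kernel of the commutator map $K\to\operatorname{Hom}(A,\mathbb T)$ meets $Z(K)$ trivially. It is therefore trivial, and $K=A$. Thus $G/\ker\pi_f$ has class two. By the Campbell–Hausdorff formula,
$$\sigma(\bar g)=f(\log g)^{-1}\pi_f(g)$$
is a section over $A$ with bimultiplicative cocycle. Hence $z\sigma(v)\mapsto z\sigma(-v)$ is a symmetric structure, which is a point of $Y$.

The resulting map from the coadjoint orbit is natural, and it is surjective by transitivity.

**Sharpness.** Let $H$ be the Heisenberg group of $M=\mathbb F_2^6$, with $\iota=\mathrm{id}$. Let $G=\{x\in H:x^4=1\}$, and let $\chi$ be its character on $V$. Then $\operatorname{Aut}(G,\chi)=\Gamma$, which is a nonsplit extension of $Sp_6(\mathbb F_2)$ by $M$ [Gr, Ga].

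Let $B$ be a point stabilizer in any $\Gamma$-set on which inner automorphisms act transitively. Then $B$ surjects onto $Sp_6(\mathbb F_2)$. The submodule $B\cap M$ is nonzero because the extension does not split, so it equals $M$. Hence $B=\Gamma$. By Theorem 1(a), a functorial $m$-th tensor power exists only if $4\mid m$. ∎
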